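# A short proof that manifolds with nef anticanonical bundle have smooth Albanese map

Claude

*Autonomous unpublished manuscript*

## Introduction

This note concerns the Albanese map $\alpha:X\to{\rm Alb}(X)$ of a complex projective manifold with $-K_X$ nef, that is, with $K_X\cdot C\le 0$ for all curves $C\subset X$.

Demailly, Peternell and Schneider [DPS93] showed that $\alpha$ is a surjective submersion under the stronger hypothesis that $-K_X$ is hermitian semipositive. For nef $-K_X$, surjectivity is due to them in dimension 3 and to Zhang [Zh96] in general. Peternell and Serrano [PS98] obtained smoothness for threefolds by running the minimal model program and analysing all its possible steps. We give a short proof of their theorem, surjectivity included, in which the dimension plays no role.

**Theorem.** *If $X$ is a complex projective manifold of any dimension and $-K_X$ is nef, then $\alpha:X\to{\rm Alb}(X)$ is surjective and is a submersion.*

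The statement is known. After partial results in [LTZZ10] and [CH17], Cao [Ca19] proved that $\alpha$ is even locally trivial, which we do not reprove. His argument starts from surjectivity and from the flatness and reducedness theorem of [LTZZ10]. It uses singular metrics on direct images to produce numerically flat bundles, and concludes with the structure theory of these bundles, which rests on theorems of Uhlenbeck–Yau and Simpson. The algebraic proof in the appendix of [PZ19] also passes through numerically flat bundles, as does the recent work of Fan and Zhang [FZ26] in positive characteristic.

None of these results is needed here. We use only the textbook facts listed in section 0. The deepest is the cone theorem, and no ray is ever contracted.

The method is as follows. Replacing $\alpha$ by a sum map $X^r\to{\rm Alb}(X)$, it suffices to show that a *surjective* morphism $f:X\to A$ to an abelian variety is a submersion. Let $d$ be its relative dimension. In section 1 we find a nef, $f$-ample divisor $L$ with $f_*(L^{d+1})=0$. In section 2 we blow up the critical locus of $f$ and show that $2dL$ minus the exceptional divisor is still nef. In section 3 one intersection inequality shows that a non-empty critical locus would then dominate $A$, contrary to generic smoothness.

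Several ideas are borrowed. The choice of $L$, and the use of Viehweg's determinant and diagonal construction [Vi95, 6.24] to prove its positivity, follow [Ca19]. Absorbing $-K_X$ into an adjoint divisor goes back to [Zh05]. The idea of trading $f$ for a product family with varying polarisation is taken from [FZ26], whose authors attribute it, together with the map $(x,a)\mapsto f(x)-a$, to the AI model GPT-6-Astra. Multiplication maps are used as in [DPS94, 3.21], and the Khovanskii–Teissier inequalities as in [CH17]. The final estimate is of the kind used to bound the degree of a subscheme by its $s$-invariant [La04, 5.4].

What seems to be new is the use of (1.1) in place of semipositivity theorems, the limit taken in (1.3), the direct treatment of the critical locus in (2.2) and (3.1), and the deduction of surjectivity in (3.2).

## 0. Preliminaries

**(0.1)** We work over $\mathbf C$, and $\equiv$ denotes numerical equivalence. Limits of divisors are taken in the real Néron–Severi space, where the nef cone is closed. Throughout, $A$ is an abelian variety of dimension $g\ge1$ and $\Theta$ is a very ample divisor on $A$. Recall that $A$ contains no rational curve, and that multiplication by an integer $k\geq 1$ is an étale map $[k]:A\to A$ with $[k]^*\Theta\equiv k^2\Theta$.

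Let $f:W\to A$ be a surjective morphism from a projective manifold, let $d=\dim W-g$, and let $M$ be ample on $W$. We identify $f_*(M^d)$ with a positive number, the degree of $M$ on a general fiber. Since $f_*(M^{d+1})$ is a divisor class on $A$, we obtain a $\mathbf Q$-divisor class
$$\eta_f(M)=\frac{f_*(M^{d+1})}{(d+1)\,f_*(M^d)}.$$

**(0.2)** Let $\varphi:W\to Y$ be a morphism of projective varieties, $D$ a nef and $\varphi$-ample divisor, and $B$ an ample divisor on $Y$. Then $D+\varphi^*B$ is ample. Indeed $D+m\varphi^*B$ is ample for $m\gg0$, and we may add the nef divisor $(m-1)D$.

**(0.3) Cone theorem** [KM98, 3.7]. Let $D$ be an effective divisor on a projective manifold $W$. For small rational $\varepsilon>0$ the pair $(W,\varepsilon D)$ is klt. Hence the class of any curve in $W$ can be written as
$$z+\sum a_j[C_j],$$
where $(K_W+\varepsilon D)\cdot z\ge0$, the $a_j$ are non-negative, and the $C_j$ are rational curves.

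**(0.4) Riemann–Roch** [Fu98, 15.2]. Let $X$ be a projective manifold of dimension $n$, let $p:X\times A\to A$ be the projection, and let $M$ be ample on $X\times A$. For $m\gg0$ the sheaf $V_m=p_*\mathcal O(mM)$ is a vector bundle with fibers $H^0(X\times\{a\},mM)$, and ${\rm ch}(V_m)=p_*(e^{mM}\,{\rm td}(X))$. Thus
$${\rm rk}\,V_m=\frac{m^n}{n!}\,p_*(M^n)+O(m^{n-1}),\qquad c_1(V_m)=\frac{m^{n+1}}{(n+1)!}\,p_*(M^{n+1})+O(m^n).$$
In particular $c_1(V_m)/(m\,{\rm rk}\,V_m)$ converges to $\eta_p(M)$.

**(0.5) Khovanskii–Teissier inequalities** [La04, 1.6.A]. Let $L$ and $T$ be nef divisors on a projective variety of dimension $d+g$, and put $b_j=L^{d+j}\cdot T^{g-j}$. Then
$$0\le b_0^{\,j-1}\,b_j\le b_1^{\,j}\qquad(1\le j\le g).$$

**(0.6) Vanishing and regularity.** If $D$ is a divisor on a projective manifold $W$ and $D-K_W$ is ample, then $H^i(W,D)=0$ for $i>0$ (Kodaira). If $\mathcal G$ is a coherent sheaf on $A$ with $H^i(A,\mathcal G(-i\Theta))=0$ for all $i>0$, then $\mathcal G$ is globally generated (Mumford, see [La04, 1.8.5]).

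## 1. A nef polarisation

**1.1 Lemma.** *Let $W$ be a projective manifold with $-K_W$ nef, and $q:W\to A$ a morphism. Then every effective $q$-ample divisor $D$ is nef.*

**Proof.** Decompose the class of a curve as in (0.3). We have $\varepsilon D\cdot z\ge -K_W\cdot z\ge0$. The rational curves $C_j$ lie in fibers of $q$, so $D\cdot C_j>0$. ∎

From now on $X$ is a projective manifold of dimension $n$ with $-K_X$ nef. We first treat the trivial family $p:X\times A\to A$, whose fiber powers are smooth.

**1.2 Proposition.** *If $M$ is an ample divisor on $X\times A$, then $M-p^*\eta_p(M)$ is nef.*

**Proof.** Take $m\gg0$ and $V_m$ as in (0.4), and let $r={\rm rk}\,V_m$. The manifold $W=X^r\times A$ has nef anticanonical bundle. Let $q:W\to A$ and $q_1,\dots,q_r:W\to X\times A$ be the projections. For local sections $s_1,\dots,s_r$ of $V_m$, the rule
$$s_1\wedge\dots\wedge s_r\longmapsto\det(q_j^*s_i)_{i,j}$$
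defines a homomorphism $q^*\det V_m\to\mathcal O_W(m\sum_j q_j^*M)$. It is non-zero, because $r$ linearly independent sections of a line bundle on $X$ have non-zero determinant at some $r$-tuple of points. Therefore
$$D=m\sum_{j=1}^r q_j^*M-q^*c_1(V_m)$$
is the class of an effective divisor. It is $q$-ample, hence nef by (1.1).

Restricting $D$ to the diagonal $X\times A\subset X^r\times A$ and dividing by $mr$, we find that $M-p^*c_1(V_m)/(mr)$ is nef. Now let $m\to\infty$ and use (0.4). ∎

We reach an arbitrary surjective map by concentrating the polarisation along its graph.

**1.3 Proposition.** *Let $f:X\to A$ be surjective and $d=n-g$. Then there is a nef and $f$-ample divisor $L$ on $X$ such that*
$$L^{n-e}\cdot(f^*\Theta)^e=0\qquad(0\le e<g).\tag{1}$$

**Proof.** Let $H$ be ample on $X$. We show that the $f$-ample $\mathbf Q$-divisor
$$L=H-f^*\eta_f(H)$$
is nef and satisfies (1). It then suffices to clear denominators.

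Define $s:X\times A\to A$ by $s(x,a)=a-f(x)$. Its fiber over $0$ is the graph $\Gamma$ of $f$. Since $({\rm pr}_X,s)$ is an automorphism of $X\times A$, the divisor
$$M_t={\rm pr}_X^*H+t\,s^*\Theta$$
is ample for every integer $t>0$. Apply (1.2) to $M_t$ and restrict to $\Gamma\simeq X$. This shows that
$$H-f^*\eta_p(M_t)\ \text{ is nef.}\tag{2}$$

Let $\theta=\Theta^g>0$. We have $(s^*\Theta)^g\equiv\theta\,\Gamma$ and $(s^*\Theta)^{g+1}=0$. So the binomial formula gives, for $j=n$ and $j=n+1$,
$$p_*(M_t^{\,j})\equiv\binom jg\,\theta\,t^g\,f_*(H^{j-g})+O(t^{g-1}).$$
Here $f_*(H^d)>0$ because $f$ is surjective. As $\binom{n+1}g=\frac{n+1}{d+1}\binom ng$, it follows that $\eta_p(M_t)\to\eta_f(H)$ for $t\to\infty$. Hence $L$ is nef by (2).

By the projection formula,
$$f_*(L^d)=f_*(H^d)>0,\qquad f_*(L^{d+1})=f_*(H^{d+1})-(d+1)\,f_*(H^d)\,\eta_f(H)=0.$$
In (0.5) with $T=f^*\Theta$ we therefore have $b_0>0$ and $b_1=0$. So $b_j=0$ for $1\le j\le g$, which is (1). ∎

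## 2. The critical locus

We keep $f$, $d$ and $L$ as in (1.3). After replacing $L$ by a large multiple, we may assume that $R^if_*\mathcal O(L)=0$ for $i>0$ and that $L$ is $f$-very ample, i.e. embeds $X$ into $\mathbf P(f_*\mathcal O(L))$. The sheaf $f_*\mathcal O(L)$ is not assumed to be locally free.

For $k\ge1$ let $f_k:X_k\to A$ be the base change of $f$ by $[k]$. The projection $\pi_k:X_k\to X$ is finite étale and $f\circ\pi_k=[k]\circ f_k$. Thus $X_k$ is smooth, possibly disconnected, and $-K_{X_k}$ is nef. The point of the next lemma is that the coefficient $g+2$ does not depend on $k$.

**2.1 Lemma.** *The divisor $H_k=\pi_k^*L+(g+2)f_k^*\Theta$ is very ample on $X_k$.*

**Proof.** The divisor $L_k=\pi_k^*L$ is nef. By flat base change it is $f_k$-very ample and has no higher direct images. Put $\mathcal F=f_{k*}\mathcal O(L_k)$. For $j\ge1$ the divisor $L_k+jf_k^*\Theta-K_{X_k}$ is ample by (0.2), so Kodaira vanishing gives
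$$H^i(A,\mathcal F(j\Theta))=H^i(X_k,L_k+jf_k^*\Theta)=0\qquad(i,j\ge1).$$
Since $\dim A=g$, the sheaf $\mathcal G=\mathcal F((g+1)\Theta)$ is globally generated by (0.6). We obtain closed embeddings
$$X_k\subset\mathbf P(\mathcal G)\subset\mathbf P^N\times A$$
under which $\mathcal O_{\mathbf P^N}(1)$ restricts to $L_k+(g+1)f_k^*\Theta$. Hence $H_k$ is the restriction of the very ample bundle $\mathcal O(1)\boxtimes\mathcal O(\Theta)$. ∎

Let $\omega$ be a non-zero holomorphic $g$-form on $A$. The wedge product with $f^*\omega$ gives a surjection
$$\Omega^d_X\longrightarrow\mathcal I\otimes\mathcal O(K_X),\tag{3}$$
where $\mathcal I\subset\mathcal O_X$ is the ideal generated by the $g\times g$ minors of $df$. The zero set $Z$ of $\mathcal I$ is the critical locus of $f$. By generic smoothness $f(Z)\ne A$; in particular $\mathcal I\neq 0$.

Let $\mu:\hat X\to X$ be the blow-up of $\mathcal I$, and write $\mathcal I\cdot\mathcal O_{\hat X}=\mathcal O(-E)$. Then $\hat X$ is a projective variety of dimension $n$, $E$ is an effective Cartier divisor with support $\mu^{-1}(Z)$, and $-E$ is $\mu$-ample.

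**2.2 Proposition.** *The divisor $2d\,\mu^*L-E$ is nef.*

**Proof.** On projective space the bundle $\Omega^1(2)$ is globally generated. By (2.1) the same is true of $\Omega^1_{X_k}(2H_k)$, and therefore of its $d$-th exterior power $(\pi_k^*\Omega^d_X)(2dH_k)$.

By (3), $\mathcal O(\mu^*K_X-E)$ is a quotient of $\mu^*\Omega^d_X$. So on $\hat X\times_XX_k$ the sum of the pull-backs of $\mu^*K_X-E$ and $2dH_k$ is globally generated, hence nef. From $[k]^*\Theta\equiv k^2\Theta$ we get
$$H_k\equiv\pi_k^*\Big(L+\frac{g+2}{k^2}\,f^*\Theta\Big).$$
Nefness descends under the finite surjective map $\hat X\times_XX_k\to\hat X$. Consequently
$$\mu^*\Big(K_X+2dL+\frac{2d(g+2)}{k^2}\,f^*\Theta\Big)-E$$
is nef for every $k$. Let $k\to\infty$ and add the nef divisor $-\mu^*K_X$. ∎

## 3. The Main Theorem

**3.1 Proposition.** *Let $X$ be a projective manifold with $-K_X$ nef. Then every surjective morphism $f:X\to A$ to an abelian variety is a submersion.*

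**Proof.** We use the notation of section 2. Suppose that $Z\ne\emptyset$, so that $E\ne0$. On $\hat X$ put
$$Q=(2d+1)\mu^*L,\qquad P=Q-E,\qquad T=\mu^*f^*\Theta.$$
All three divisors are nef, $P$ by (2.2). Moreover
$$P+T=(2d\,\mu^*L-E)+\mu^*(L+f^*\Theta)$$
is ample, by (0.2) applied first to $f$ and then to $\mu$. Hence $E\cdot(P+T)^{n-1}>0$.

Expand this number. The terms containing $T^e$ with $e\ge g$ vanish, because the image $f(Z)$ of $E$ in $A$ has dimension less than $g$. So there is some $e<g$ with $E\cdot P^{n-1-e}\cdot T^e>0$. Then
$$0<(Q-P)\cdot P^{n-1-e}\cdot T^e\ \le\ Q\cdot P^{n-1-e}\cdot T^e\ \le\ Q^{n-e}\cdot T^e.$$
The middle inequality holds because $P$ and $T$ are nef. For the last one, replace the factors $P$ by $Q=P+E$ one at a time. Each step adds the intersection number of the effective divisor $E$ with $n-1$ nef divisors, which is non-negative.

But $Q^{n-e}\cdot T^e=0$ by (1). This contradiction shows that $Z=\emptyset$. ∎

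**3.2 Theorem.** *The Albanese map $\alpha:X\to A={\rm Alb}(X)$ of a projective manifold with $-K_X$ nef is surjective and is a submersion.*

**Proof.** We may assume that $\dim A\ge1$ and $0\in\alpha(X)$. Consider the sum maps
$$\sigma_r:X^r\longrightarrow A,\qquad(x_1,\dots,x_r)\longmapsto\alpha(x_1)+\dots+\alpha(x_r).$$
We recall why $\sigma_r$ is surjective for $r\gg0$. The images form an increasing chain of irreducible closed subsets, so they are eventually equal to some $B$ with $0\in B$ and $B+B=B$. For $b\in B$ the inclusion $b+B\subset B$ is an equality by dimension, whence $-b\in B$. Thus $B$ is an abelian subvariety containing $\alpha(X)$, and $B=A$ by the universal property of $\alpha$.

Fix such an $r$. Since $-K_{X^r}$ is nef, $\sigma_r$ is a submersion by (3.1). Identify the tangent spaces of $A$ by translation. At a point $(x,\dots,x)$ the differential of $\sigma_r$ is
$$(v_1,\dots,v_r)\longmapsto d\alpha_x(v_1+\dots+v_r).$$
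Hence $d\alpha_x$ is surjective for every $x\in X$, and $\alpha$ is a submersion. Its image is then open as well as closed, so $\alpha$ is surjective. ∎

The case $\dim X=3$ is the main theorem of [PS98].

## References

[Ca19] Cao, J.: Albanese maps of projective manifolds with nef anticanonical bundles. Ann. Sci. Éc. Norm. Supér. 52, 1137–1154 (2019)

[CH17] Cao, J.; Höring, A.: Manifolds with nef anticanonical bundle. J. reine angew. Math. 724, 203–244 (2017)

[DPS93] Demailly, J.-P.; Peternell, Th.; Schneider, M.: Kähler manifolds with numerically effective Ricci class. Compositio Math. 89, 217–240 (1993)

[DPS94] Demailly, J.-P.; Peternell, Th.; Schneider, M.: Compact complex manifolds with numerically effective tangent bundles. J. Alg. Geom. 3, 295–345 (1994)

[Fu98] Fulton, W.: Intersection theory. Second edition. Springer 1998

[FZ26] Fan, J.; Zhang, L.: The structure of varieties with nef anticanonical divisor in positive characteristic. arXiv:2611.19691 (2026)

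[KM98] Kollár, J.; Mori, S.: Birational geometry of algebraic varieties. Cambridge University Press 1998

[La04] Lazarsfeld, R.: Positivity in algebraic geometry I. Springer 2004

[LTZZ10] Lu, S.; Tu, Y.; Zhang, Q.; Zheng, Q.: On semistability of Albanese maps. Manuscripta Math. 131, 531–535 (2010)

[PS98] Peternell, Th.; Serrano, F.: Threefolds with nef anticanonical bundles. Collect. Math. 49, 465–517 (1998)

[PZ19] Patakfalvi, Zs.; Zdanowicz, M.: The weak Beauville–Bogomolov decomposition in characteristic $p\ge0$. arXiv:1912.12742

[Vi95] Viehweg, E.: Quasi-projective moduli for polarized manifolds. Springer 1995

[Zh96] Zhang, Q.: On projective manifolds with nef anticanonical bundles. J. reine angew. Math. 478, 57–60 (1996)

[Zh05] Zhang, Q.: On projective varieties with nef anticanonical divisors. Math. Ann. 332, 697–703 (2005)
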